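# A short elementary proof of the existence of harmonious linear spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buratti and Jungnickel proved that every finite set $K$ of at least two positive integers is the set of block sizes of infinitely many harmonious linear spaces, whose parallel classes are partitioned difference families. Their proof uses specially constructed strong difference families, Weil's bound on character sums, and Dirichlet's theorem. We give a short, self-contained proof that needs none of these. It starts from the list of all words of the allowed lengths over a group. Its only estimate is one application of Chebyshev's inequality.

## 1. Introduction

A *linear space* $S(2,K,v)$ consists of $v$ points and a family of subsets, called blocks, such that any two distinct points lie in exactly one block and the set of block sizes is exactly $K$. A *resolution* divides the blocks into *parallel classes*, each of which partitions the points. A resolved linear space is *harmonious* if some group of automorphisms preserving the resolution is sharply transitive on the points and transitive on the parallel classes.

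Groups are written additively but need not be abelian. The *differences* of a subset $B$ of a group are the elements $b-b'$ with $b,b'\in B$ distinct, counted with multiplicity. A partition of a group is a *partitioned difference family of index $k$* if the differences of its parts cover every nonzero element exactly $k$ times.

When $1\in K$, one-point blocks may be repeated. This convention is implicit in the construction of [3], and the theorem is false without it (see Section 4). Larger blocks can never be repeated.

We prove the main theorem of Buratti and Jungnickel [3, Theorem 7.3], together with the assertion about partitioned difference families in their abstract, in the following form.

**Theorem.** *Let $K$ be a finite set of positive integers with $|K|\ge2$. Put $k=\min K$ and $\ell=\max K$, and let $G$ be any group of order $k$. For infinitely many prime powers $q$ there is an $S(2,K,kq)$ that is harmonious under $G\times\mathbb F_q$. Each of its parallel classes is a partitioned difference family of index $k$ whose set of block sizes is $K$.*

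*More precisely, let $m$ be any positive multiple of $m_0=\sum_{h\in K}h(h-k)k^h$. Then the conclusion holds for every prime power $q$ with*
$$q\equiv m+1\pmod{2m}\qquad\text{and}\qquad q\ge(4m)^{2\ell+2}.\tag{1}$$

### Previous work

The only earlier proof I know is the one in [3]. It extends work of Buratti and Zuanni [7] and of Buratti, Yan and Wang [6] on 1-rotational resolvable designs with one block size. It has four parts.

1. It constructs "harmonious" strong difference families. For a block size $h>k+1$ it combines three kinds of multisets, and for $h=k+1$ it uses a separate family [3, Lemma 7.2 and Example 3.2].
2. It lifts these families to $G\times\mathbb F_q$ [3, Lemma 5.2], following [4]. The assignment of cyclotomic classes treats the elements with $g=-g$ separately from the others. The lift exists by a consequence of Weil's theorem taken from [5].
3. It develops the resulting difference family into a resolved space [3, Theorems 2.4 and 3.7].
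4. It obtains infinitely many $q$ from Dirichlet's theorem.

### What is new

The contribution is a simpler proof. We keep the general scheme of lifting to $G\times\mathbb F_q$, multiplying and translating, which comes from [1, 3, 6, 7]. The simplifications are as follows.

* **No special family is constructed.** We take all words over $G$ with lengths in $K$, and adjust only the multiplicity of the shortest ones. One count covers every $K$.
* **There is no analysis of involutions.** In this list, the differences $w_j-w_i$ with $i<j$ are already uniformly distributed over $G$. We assign half of the cyclotomic classes to them in any order. The reversed differences then fill the other half automatically.
* **Weil's theorem is not used.** It serves in [3] to extend *every* partial block. We only need to build one block for each word, and an elementary lemma does this.
* **Dirichlet's theorem is not used.** Repeating the list lets us assume that $m+1$ is a prime power. Its large odd powers then satisfy (1).

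The lemma in Section 2 is a variant of a classical result of Wilson [8], who also used a mean and variance argument. Its induction is the usual greedy embedding argument for pseudorandom graphs (see [2]). I claim no novelty for these two ideas. The lemma is proved in full, and no result from the references is used in the proof of the theorem.

## 2. Prescribing the classes of differences

Let $q\equiv1\pmod m$ be a prime power, and let $\omega$ generate $\mathbb F_q^*$. Let $C_0$ be the subgroup of index $m$ in $\mathbb F_q^*$. Its cosets $C_c=\omega^cC_0$, with $c$ taken modulo $m$, will be called *classes*. Each has size
$$d=\frac{q-1}{m}\ge\frac q{2m}.$$

**Lemma.** *Let $A_1,\dots,A_h\subseteq\mathbb F_q$ each have at least $(4m)^h\sqrt q$ elements. Let a class $D_{ij}$ be given for each pair $1\le i<j\le h$. Then there are $x_i\in A_i$ such that $x_j-x_i\in D_{ij}$ for all $i<j$.*

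*Proof.* For a nonempty $A\subseteq\mathbb F_q$, call $y\in\mathbb F_q$ *bad for $A$* if $|A\cap(y+C)|<|A|/(4m)$ for some class $C$. We first show that
$$\text{at most }8m^2q/|A|\text{ elements are bad for }A.\tag{2}$$

Choose $(y,\alpha)\in\mathbb F_q\times\mathbb F_q^*$ uniformly at random, and put $T=y+\alpha C_0$. For $x\ne x'$, the pair $\big((x-y)/\alpha,\,(x'-y)/\alpha\big)$ is a uniformly random ordered pair of distinct elements. Hence
$$\Pr(x\in T)=\frac dq,\qquad \Pr(x,x'\in T)=\frac{d(d-1)}{q(q-1)}\le\Big(\frac dq\Big)^2.$$
So $|A\cap T|$ has mean $\mu=|A|d/q\ge|A|/(2m)$ and variance at most $\mu$. By Chebyshev's inequality,
$$\Pr\Big(|A\cap T|<\frac{|A|}{4m}\Big)\le\frac{\mu}{(\mu/2)^2}\le\frac{8m}{|A|}.$$
Each bad element contributes at least $1/(qm)$ to this probability, which proves (2).

Now use induction on $h$. The case $h=1$ is trivial. For $h\ge2$, (2) shows that fewer than $\sqrt q$ elements are bad for each $A_j$. Since $|A_1|>(h-1)\sqrt q$, some $x_1\in A_1$ is bad for none of $A_2,\dots,A_h$. The sets
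$$A_j\cap(x_1+D_{1j})\qquad(2\le j\le h)$$
then have at least $(4m)^{h-1}\sqrt q$ elements each. The induction hypothesis applied to them gives $x_2,\dots,x_h$. ∎

## 3. Proof of the theorem

### Step 1. A list of words

A *word* of length $h$ is a tuple $w=(w_1,\dots,w_h)\in G^h$. Its *positions* are the symbols $(w,i)$ with $1\le i\le h$. Its *pairs* are the symbols $(w,i,j)$ with $1\le i<j\le h$, and the *value* of such a pair is $w_j-w_i$. In a list of words, repeated copies count as different words.

The words of length $h$ have $hk^h$ positions in total. For each $g\in G$ they have $\binom h2k^{h-1}$ pairs of value $g$. Twice the second number minus the first is
$$h(h-k-1)k^{h-1}.$$
This equals $-k^k$ for $h=k$, and is a nonnegative multiple of $k^k$ for $h>k$. To make these terms cancel, list each word with length in $K\setminus\{k\}$ once, and list each word of length $k$ exactly
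$$a=\sum_{h\in K,\ h>k}h(h-k-1)k^{h-k-1}$$
times (possibly $a=0$). The number of positions in this list is
$$ak^{k+1}+\sum_{h\in K,\ h>k}hk^h=m_0,$$
and there are half as many pairs of each value. In particular, $m_0$ is even.

Repeat the list $m/m_0$ times. The resulting list $W$ has **$m$ positions and $m/2$ pairs of each value.**

### Step 2. Base blocks

Number the positions of $W$ by $0,\dots,m-1$, in any order. Separately for each $g\in G$, number the pairs of value $g$ by $0,\dots,m/2-1$, in any order. Write $c(w,i)$ and $c(w,i,j)$ for these numbers.

Let $q$ satisfy (1). Every class has at least $q/(2m)\ge(4m)^\ell\sqrt q$ elements. The lemma, applied once to each $w\in W$, therefore gives field elements with
$$x_{w,i}\in C_{c(w,i)},\qquad x_{w,j}-x_{w,i}\in C_{c(w,i,j)}\quad(i<j).\tag{3}$$
For $w\in W$ of length $h$ and $s\in C_0$, define the *base block*
$$B_{w,s}=\{(w_i,\ sx_{w,i}):1\le i\le h\}\subseteq\Gamma:=G\times\mathbb F_q.$$

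**(A)** *The second coordinates of the points of the base blocks cover $\mathbb F_q^*$ exactly once.*

As $s$ varies, $sx_{w,i}$ runs once through $C_{c(w,i)}$, and each class belongs to exactly one position. This proves (A). It also shows that the size of $B_{w,s}$ is the length of $w$.

**(B)** *The differences of the base blocks are the elements of $G\times\mathbb F_q^*$, each exactly once.*

Put $U=C_0\cup\dots\cup C_{m/2-1}$. By (3) and the numbering of the pairs, the differences
$$\big(w_j-w_i,\ s(x_{w,j}-x_{w,i})\big)\qquad(w\in W,\ i<j,\ s\in C_0)$$
run once through $G\times U$. The remaining differences are their negatives, so they run once through $G\times(-U)$. By (1), $(q-1)/m$ is odd, so $-1=\omega^{(q-1)/2}\in C_{m/2}$. Hence $-U=\mathbb F_q^*\setminus U$, which proves (B).

### Step 3. The linear space

Take $\Gamma$ as the point set, and take as blocks the members of the families
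$$\mathcal P_t=\big\{G\times\{t\}\big\}\ \cup\ \big\{B+(g,t): B\text{ a base block},\ g\in G\big\}\qquad(t\in\mathbb F_q).$$
By (A), each $\mathcal P_t$ partitions $\Gamma$. Its set of block sizes is $K$, because $G\times\{t\}$ has size $k$ and every other member of $K$ is the length of a word in $W$.

Let $z,z'$ be distinct points. The equations $z=b+\gamma$ and $z'=b'+\gamma$ are equivalent to
$$b-b'=z-z',\qquad\gamma=-b+z.$$
By (B), the two points therefore lie in exactly one translate of a base block if their second coordinates differ, and in none otherwise. They lie in a common block $G\times\{t\}$, necessarily unique, exactly in the latter case. So we have an $S(2,K,kq)$ with parallel classes $\mathcal P_t$.

The right translations of $\Gamma$ are sharply transitive on the points. They permute the parallel classes transitively, since $\mathcal P_t+(g,u)=\mathcal P_{t+u}$. So the space is harmonious.

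Right translation preserves differences, and $\mathcal P_t$ contains $k$ translates of each base block. By (B), their differences cover $G\times\mathbb F_q^*$ exactly $k$ times. The differences of $G\times\{t\}$ cover the remaining nonzero elements of $\Gamma$ exactly $k$ times. So $\mathcal P_t$ is a partitioned difference family of index $k$.

### Step 4. Infinitely many $q$

Choose a prime $p\nmid m_0$ and an integer $e\ge1$ with $p^e\equiv1\pmod{m_0}$. Take $m=p^e-1$. Since $m$ is even, $(m+1)^2\equiv1\pmod{2m}$. Thus the prime power $q=(m+1)^n$ satisfies (1) for every sufficiently large odd $n$. ∎

## 4. Remarks

**Products of fields.** In [3, Theorem 8.4] the result is extended to products of fields by means of difference matrices. Our proof gives this extension directly.

Let $R=\mathbb F_{q_1}\times\dots\times\mathbb F_{q_n}$, where all the $q_i$ satisfy (1) with the same $m$. Redefine $C_c$ as the set of nonzero elements of $R$ whose first nonzero coordinate lies in class $c$ of its field. These sets partition $R\setminus\{0\}$, and $-C_c=C_{c+m/2}$. Multiplication by an element with all its coordinates in class $c$ maps $C_0$ bijectively onto $C_c$.

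Choose $x_{w,i}\in R$ so that (3) holds in each coordinate. Then (A), (B) and Step 3 hold with $R$ in place of $\mathbb F_q$ and $R\setminus\{0\}$ in place of $\mathbb F_q^*$. This gives an $S(2,K,k|R|)$ that is harmonious under $G\times R$.

**One-point blocks.** Suppose that a harmonious $S(2,\{1,3\},v)$ had no repeated blocks. By transitivity, each point would lie in one block of size $1$ and $(v-1)/2$ blocks of size $3$. There would then be $(v+1)/2$ parallel classes, permuted transitively by a group of order $v$. Thus $(v+1)/2$ would divide $v$, forcing $v=1$, a contradiction. So the theorem of [3] requires repeated one-point blocks to be allowed. The convention has no effect when $\min K\ge2$.

**Size of the examples.** Using all words has a quantitative cost. Our modulus $m_0$ is at least exponential in $\max K$ when $k\ge2$, whereas the modulus in [3] is polynomial. The main theorem of [3] asserts no bound on $v$, so its strength is unaffected. We do not reprove the small explicit examples of [3, Section 6].
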